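\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\pcr}{pcr}

\begin{document}

\title{The pair-crossing number of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 05C10, 05C62, 05C80.}
\thanks{\textit{Key words}: pair-crossing number, random graphs, sparse regularity, string graphs.}

\begin{abstract}
We prove that a quasirandom graph with $m$ edges, however sparse, has pair-crossing number $(1/16+o(1))m^2$. It follows that the normalized pair-crossing number of $G(n,p)$ has the same limit as that of the complete graph if and only if $np\to\infty$. This answers a question of Spencer and T\'oth. The result also applies to expanders and to random regular graphs.
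\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The \emph{crossing number} $\crn(G)$ of a graph $G$ is the least number of crossing points in a drawing of $G$ in the plane. The \emph{pair-crossing number} $\pcr(G)$ is the least number of pairs of edges that cross (see \cite{PT}). Clearly $\pcr(G)\le\crn(G)$. Lower bounds for $\pcr(G)$ are harder to obtain, because two edges that cross once may cross again at no cost.

In 2002, Spencer and T\'oth \cite{ST} studied these two parameters, and the rectilinear crossing number, for the random graph $G(n,p)$. They divided the expectation of each parameter by the square of the expected number of edges, as in
\[\kappa(n,p)\coloneqq \E\,\pcr\big(G(n,p)\big)\Big/\Big(p\binom n2\Big)^2,\]
and asked for which $p=p(n)$ the ratio approaches its limit for complete graphs. In the rectilinear case they showed that $p\gg(\log n)/n$ suffices, and Hubard, Ndiaye and Sol\'e-Pi \cite{HNS} recently weakened this to $np\to\infty$. For the crossing number, the case of constant $p$ follows from the work of Sol\'e-Pi \cite{So} on dense graphs.

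Less was known about the pair-crossing number. Spencer and T\'oth proved that $\kappa(n,p)$ is bounded away from zero when $p\ge n^{\ee-1}$. For sparser graphs, the bounds of Kolman and Matou\v{s}ek \cite{KM} give the order of magnitude up to logarithmic factors, and Lee's separator theorem \cite{Le} removes these factors. None of these arguments identifies the constant. We determine it in the whole range $np\to\infty$, using only the fact that the edges of the graph are evenly distributed.

\subsubsection{ \ }

We first fix some notation. Throughout, $G=(V,E)$ is a simple graph with $V=[n]\coloneqq\{1,\dots,n\}$ and with $m\ge1$ edges, and $\vec E$ is the set of the $2m$ ordered pairs of adjacent vertices. We write $\E_{x}$ for the average over $x\in V$, and $\E_e$, $\E_f$ for averages over $\vec E$. \emph{In such averages we always write $e=(u,v)$ and $f=(x,y)$.} The \emph{normalized adjacency matrix} of $G$ is
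\[\nu\coloneqq\frac{n^2}{2m}\,\boldsymbol{1}_{\vec E},\]
so that $\E_e\,\psi(e)=\E_{u,v}\,\nu(u,v)\psi(u,v)$. The \emph{cut norm} of $g\colon V^2\to\mathbb R$ is
\[\|g\|_\square\coloneqq\max_{S,T\subseteq V}\big|\E_{u,v}\,g(u,v)\boldsymbol 1_S(u)\boldsymbol 1_T(v)\big|.\]
Suppose that each vertex carries one of $N$ labels, and that $\psi(u,v)\in[-1,1]$ depends only on the labels of $u$ and $v$. Then
\begin{equation}\label{eq:labels}
\big|\E_{u,v}\,g(u,v)\psi(u,v)\big|\le N^2\|g\|_\square .
\end{equation}

Given a drawing, we identify each edge with the closed arc that represents it. Two edges \emph{meet} if these arcs have a common point, possibly an endpoint, and they are \emph{independent} if they have no common endpoint.

\subsubsection{ \ }

We work with the following standard class of graphs.

\begin{defn}[Quasirandom graphs]
Let $0<\delta<1$. The graph $G$ is \emph{$\delta$-quasirandom} if\, $\|\nu-1\|_\square\le\delta$.
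\end{defn}

For fixed $\delta$, such a graph may have bounded degree and arbitrarily large girth. We record some immediate consequences of the definition.

\begin{fact}\label{fact}
Let $G$ be $\delta$-quasirandom and set $\nu_*(x)\coloneqq\E_y\,\nu(x,y)$. Then $n\ge\delta^{-1/2}$, $m\ge1/(4\delta)$ and\, $\E_x|\nu_*(x)-1|\le2\delta$. Moreover, two uniformly random edges have a common endpoint with probability at most $8\sqrt\delta$.
\end{fact}

Indeed, the first two bounds come from testing the cut norm on a diagonal entry and on a single edge. The last two come from rectangles $S\times V$, which give in particular $\nu_*(x)/n\le1/n+\delta$ for every $x$.

\subsection{The main result}

We prove the following theorem.

\begin{thm}\label{main}
For every $\ee>0$ there exists $\delta>0$ with the following property. In every drawing of a $\delta$-quasirandom graph $G$ with $m$ edges, at least $(1/16-\ee)m^2$ unordered pairs of independent edges meet. Moreover,
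\begin{equation}\label{eq:main}
\Big(\frac1{16}-\ee\Big)m^2\le\pcr(G)\le\crn(G)\le\frac{m^2}{16}.
\end{equation}
\end{thm}

Note that $\delta$ depends neither on the order of $G$ nor on its density. This allows us to deduce that $\kappa(n,p)\to1/16$ if and only if $np\to\infty$ (Theorem \ref{random}).

The upper bound in \eqref{eq:main} holds for all graphs, by a construction of Moon \cite{Mo}. For the lower bound we convert a drawing of $G$ into a system of crossing parities for the complete graph, to which the Harary--Hill bound applies. The crossing parity of edges $uv$ and $xy$ is governed by four signs, which record how $uv$ passes $x$ and $y$, and how $xy$ passes $u$ and $v$. In a sparse graph, regularity controls the joint distribution of any three of these signs, but not of all four.

Two observations overcome this difficulty. First, when two edges are disjoint, the second one usually meets an edge, from a fixed bounded family, that also avoids the first. Hence the four signs satisfy two parity equations instead of one. Second, three-wise independence is enough to bound the probability of both equations by the probability of the single equation under full independence.

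\subsection{Organization of the paper}

Section 2 collects the known results that we use, and Section 3 contains five lemmas. They are combined in Section 4 to prove Theorem \ref{main}. Random graphs and expanders are treated in Section 5.

\section{Background material}

\subsection{Weak regularity for sparse matrices}

A matrix $g\colon V^2\to\{0,1\}$ is \emph{$(C,\eta)$-bounded} if its average over $S\times T$ is at most $C\,\E g$ whenever $|S|,|T|\ge\eta n$. The next result goes back to Coja-Oghlan, Cooper and Frieze \cite{CCF}. In the form stated here it is the $L_\infty$ case of a theorem of Karageorgos and Brazitikos \cite[Theorem 1.3]{KB}.

\begin{prop}\label{weakreg}
For every $0<\ee<1/2$ and $C\ge1$ there exist $M$ and $\eta>0$ such that the following holds. For every $(C,\eta)$-bounded matrix $g\colon V^2\to\{0,1\}$ there is a partition $\mathcal P$ of\, $V^2$ into at most $M$ rectangles with $\|g-\E(g\,|\,\mathcal P)\|_\square\le\ee\,\E g$.
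\end{prop}

\subsection{Separators in string graphs}

A \emph{string graph} is the intersection graph of a finite family of arcs in the plane. The following theorem is due to Lee \cite{Le}.

\begin{prop}\label{lee}
There is an absolute constant $C_0$ such that every string graph with $N$ vertices and $M\ge1$ edges has a set of at most $C_0\sqrt M$ vertices whose deletion leaves no component with more than $2N/3$ vertices.
\end{prop}

\subsection{The Harary--Hill bound modulo two}

For $u,x\in V$ let $s(u,x)=-1$ if $u<x$, and $s(u,x)=1$ otherwise. Set
\[\sigma(u,v,x,y)\coloneqq s(u,x)s(v,x)s(u,y)s(v,y).\]
Given $\xi\colon\binom V2\times V\to\{\pm1\}$ and $2$-sets $e=\{u,v\}$, $f=\{x,y\}$, define $I(e,f)\in\mathbb F_2$ by
\begin{equation}\label{eq:I}
(-1)^{I(e,f)}=\sigma(u,v,x,y)\,\xi(e,x)\,\xi(e,y)\,\xi(f,u)\,\xi(f,v).
\end{equation}
If $e\cap f=\emptyset$, then $I(e,f)=I(f,e)$, and we call the pair $\{e,f\}$ \emph{odd} when this value is $1$.

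\begin{prop}\label{hill}
For every $\xi$ there are at least $\binom{\lfloor(n-1)/2\rfloor}{2}^2$ odd pairs.
\end{prop}

For odd $n$ this is the Harary--Hill bound for the independent odd crossing number of $K_n$. The Harary--Hill conjecture was proved in \cite{OA} (see also \cite{Ba}); for the independent odd crossing number see Schaefer and \v{S}tefankovi\v{c} \cite{SS}. We claim no novelty for Proposition \ref{hill} or for the use of polynomials in its proof. Since these references are recent preprints, we include a full argument. Its use of squares resembles the anisotropy method of Papadakis and Petrotou \cite{PP}.

Let $\K=\mathbb F_2(t_1,\dots,t_n)$, where the $t_i$ are indeterminates. In this subsection the \emph{degree} of a polynomial over $\K$ is its largest degree in a single variable. For $i\in U\subseteq[n]$ set
\[t^U=\prod_{j\in U}t_j,\qquad \Delta(U)=\prod_{\{j,l\}\subseteq U}(t_j+t_l),\qquad \omega_i^U=\prod_{j\in U\setminus\{i\}}(t_i+t_j)^{-1}.\]
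The monomials $t^U$ are linearly independent over the subfield of squares of $\K$. Also, by Lagrange interpolation,
\begin{equation}\label{eq:lagrange}
\sum_{i\in U}\omega^U_i\,g(t_i)=0\quad\text{whenever }\deg g\le|U|-2.
\end{equation}

\begin{lem}\label{tournament}
Let $Y\subseteq[n]$ with $|Y|=2d+4$, and fix a tournament on $Y$. For $U\subseteq Y$ and $P\in\K[z_1,z_2]$ set
\[\Lambda_U(P)=\sum_{i,j\in U,\ i\to j}\omega_i^U\omega_j^U(t_i+t_j)P(t_i,t_j).\]
If $\deg P\le d$ and $\Lambda_Y(PR)=0$ for all $R$ with $\deg R\le d+1$, then $P=0$.
\end{lem}

\begin{proof}
It suffices to show that $P=(z_1+z_2)Q$, where $Q$ again satisfies the hypothesis. Write $P^*(z_1,z_2)=P(z_2,z_1)$. Since $PP^*$ is symmetric, \eqref{eq:lagrange} gives
\[0=\Lambda_Y(PP^*)=\sum_{i\ne j}\omega^Y_i\omega^Y_j\,t_i\,(PP^*)(t_i,t_j)=\sum_{i\in Y}t_i\big(\omega_i^YP(t_i,t_i)\big)^2.\]
Thus $P(z,z)$ has $2d+4$ roots. Hence it is zero, and $P=(z_1+z_2)Q$ for some $Q$.

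Next, note that $\Delta(U)\,\omega_i^U\omega_j^U(t_i+t_j)=\Delta(U\setminus\{i,j\})$. Expanding a Vandermonde determinant along its rows with odd exponents, we obtain
\[\Delta(Y\setminus\{i,j\})=\sum_{(S,S')}t^S\Delta(S)^2\Delta(S')^2,\]
where $(S,S')$ runs over the ordered partitions of $Y\setminus\{i,j\}$ into two sets of size $d+1$. Therefore, for all polynomials $Q_1,Q_2$,
\begin{multline*}
\Delta(Y)\,\Lambda_Y(Q_1^2+z_1z_2Q_2^2)\\
=\sum_{U\subseteq Y,\ |U|=d+3}\Delta(U)^2\Delta(Y\setminus U)^2\big(t^{Y\setminus U}\Lambda_U(Q_1)^2+t^U\Lambda_U(Q_2)^2\big).
\end{multline*}
Here $U=S'\cup\{i,j\}$ in the first term and $U=S\cup\{i,j\}$ in the second. Take $Q_1=z_1Q$ and $Q_2=Q$. Then $Q_1^2+z_1z_2Q_2^2=P\cdot z_1Q$, so the left-hand side vanishes. The monomials $t^{Y\setminus U}$ and $t^U$ on the right are all distinct, whence
\[\Lambda_U(Q)=\Lambda_U(z_1Q)=0\quad\text{whenever }|U|=d+3.\]

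Now $\Lambda_U(Q')=\Lambda_Y(Q'\,\Pi_U)$ for every $Q'$, where $\Pi_U=\prod_{l\in Y\setminus U}(z_1+t_l)(z_2+t_l)$. These $\Pi_U$ span the space of symmetric polynomials of degree at most $d+1$, which has dimension $\binom{d+3}2$. To see this, fix $Y_0\subseteq Y$ of size $d+3$ and take $Y\setminus U=Y_0\setminus\{i,j\}$. Among the $2$-subsets of $Y_0$, the polynomial $\Pi_U$ is nonzero only at $\{i,j\}$, so these $\binom{d+3}2$ polynomials are linearly independent.

Finally, every $R$ with $\deg R\le d+1$ equals $R_0+z_1R_1$ with $R_0,R_1$ symmetric and of degree at most $d+1$: take $R_1=(R+R^*)/(z_1+z_2)$. Thus $\Lambda_Y(QR)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hill}]
The claim is trivial for $n\le4$. Deleting a vertex if necessary, we may assume that $n=2d+5$. Let $W_r$ be the space of polynomials $P(z_1,z_2;z_3,z_4)$ of degree at most $r$ that are symmetric in $z_1,z_2$ and in $z_3,z_4$. Thus $\dim W_r=\binom{r+2}2^2$. For $e=\{u,v\}$ and $f=\{x,y\}$ write $P(e,f)=P(t_u,t_v;t_x,t_y)$ and $c_e=\omega_u^V\omega_v^V(t_u+t_v)$.

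Let $P\in W_{n-3}$. By \eqref{eq:lagrange} we have $\sum_{f\ni x}c_fP(e,f)=0$ for all $e$ and $x$, and similarly with $e$ and $f$ interchanged. Since $I(e,f)$ has the form $\sum_{x\in f}A(e,x)+\sum_{u\in e}B(f,u)$, it follows that
\begin{equation}\label{eq:orth}
\sum_{e,f}I(e,f)\,c_ec_f\,P(e,f)=0\qquad(P\in W_{n-3}).
\end{equation}
Let $\mathcal O$ be the set of ordered odd pairs, and let
\[\rho=(z_1+z_3)(z_1+z_4)(z_2+z_3)(z_2+z_4).\]
Apply \eqref{eq:orth} to $\rho PP'$ with $P,P'\in W_d$. It shows that the image of the evaluation map $W_d\to\K^{\mathcal O}$ is totally isotropic for the nondegenerate diagonal bilinear form with coefficients $c_ec_f\rho(e,f)$. So this image has dimension at most $|\mathcal O|/2$, and it remains to prove that the map is injective.

Suppose not, and let $P\ne0$ be an element of the kernel of least degree. Set $r=d+2$ and consider the map sending $R\in W_r$ to $g(z,z_2,z_4)=R(z,z_2;z,z_4)$. Its kernel is $\rho W_{r-2}$, so its image has dimension
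\[\binom{r+2}2^2-\binom r2^2=(2r+1)(r+1)^2-\binom{2r+1}2.\]
The image consists of polynomials $g$ of degrees at most $2r,r,r$ in the three variables for which $g(z,z',z')$ is symmetric in $z,z'$. The right-hand side above is the dimension of the space of all such $g$, so all of them occur.

Fix $v\in V$ and set $Y=V\setminus\{v\}$. Since $2r=n-1$, we may choose $R$ with
\[g=(z_2+z_4)\,R'(z_2,z_4)\prod_{l\in Y}(z+t_l),\]
where $R'$ is any polynomial of degree at most $d+1$. Apply \eqref{eq:orth} to $PR$. Only the terms $e=\{v,x\}$, $f=\{v,y\}$ with $x\ne y$ survive. For these, \eqref{eq:I} gives $I(e,f)+I(f,e)=1$, so $I$ defines a tournament on $Y$. Moreover, $c_{\{v,x\}}=\omega_v^V\omega_x^Y$. Hence Lemma \ref{tournament} yields $P(t_v,z_2;t_v,z_4)=0$.

This holds for $n>2d$ values of $v$, so $P(z,z_2;z,z_4)=0$. Then $P/\rho$ is an element of the kernel of smaller degree, a contradiction.
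\end{proof}

\section{Preparatory Lemmas}

We start with two lemmas on drawings. A small perturbation makes a drawing polygonal, with finitely many intersection points, and keeps disjoint edges disjoint. So we consider only such drawings. After a rotation, no vertical line through a vertex contains another vertex, a bend or an intersection point. We number the vertices from left to right.

Let $\gamma$ be a path in the drawing whose ends are vertices, and let $x\in V$. If $x\notin\gamma$, set $\alpha(\gamma,x)=(-1)^N$, where $N$ is the number of times $\gamma$ crosses the vertical ray going down from $x$. If $x\in\gamma$, set $\alpha(\gamma,x)=1$. The first lemma is a form of the classical parity calculus of drawings (see \cite{Tu}).

\begin{lem}\label{parity}
If a path $\gamma$ from $u$ to $v$ and a path $\gamma'$ from $x$ to $y$ are disjoint, then
\[\sigma(u,v,x,y)\,\alpha(\gamma,x)\,\alpha(\gamma,y)\,\alpha(\gamma',u)\,\alpha(\gamma',v)=1.\]
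\end{lem}

\begin{proof}
Close up $\gamma$ by two vertical segments going down from $u$ and $v$ and a horizontal segment below the drawing. Close up $\gamma'$ in the same way, at a lower level. The two closed curves cross an even number of times.

The four factors $\alpha$ count the crossings of $\gamma$ and $\gamma'$ with vertical segments. The only other crossings are between the horizontal segment of $\gamma$ and the vertical segments of $\gamma'$. The segment below $x$ has such a crossing exactly when $s(u,x)s(v,x)=-1$, and likewise for $y$.
\end{proof}

The next lemma supplies the bounded family of edges mentioned in the introduction.

\begin{lem}\label{hubs}
For every $0<\eta<1$ there exist $k$ and $\delta>0$ such that every drawing of a $\delta$-quasirandom graph has edges $h_1,\dots,h_k$ with the following property. For all but at most $2\eta m^2$ ordered pairs $(e,f)$ of disjoint edges, some $h_i$ meets $f$ and is disjoint from $e$.
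\end{lem}

\begin{proof}
Set $\theta=\eta/7$ and $\delta=\theta^2/4$, so that $\theta^2m\ge1$. We claim that for some $c=c(\eta)>0$ every set $S$ of at least $\eta m$ edges contains more than $cm^2$ pairs that meet.

Suppose that $S$ contains at most $cm^2$ such pairs. We split its intersection graph in rounds, applying Proposition \ref{lee} in each round to every component with more than $\theta^2m$ members. There are at most $\lceil\log_{3/2}\theta^{-2}\rceil$ rounds, and each of them deletes at most $\theta^{-2}C_0\sqrt c\,m$ members. If $c$ is small, at most $\theta m$ members are deleted in total.

The remaining components span pairwise disjoint subsets of $V$. At most $1/\theta$ of them span more than $\theta n$ vertices, and these contain at most $\theta m$ edges. The vertex sets of the others can be merged into at most $2/\theta$ disjoint sets $V_i$ with $|V_i|\le2\theta n$. By quasirandomness, the number of edges inside these sets is at most
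\[m\sum_i\big((|V_i|/n)^2+\delta\big)\le m(2\theta+2\delta/\theta)\le4\theta m.\]
Thus $|S|\le6\theta m<\eta m$, which proves the claim.

Now fix $e$, and let $S_e$ be the set of edges disjoint from $e$. By the claim, fewer than $\eta m$ members of $S_e$ meet at most $cm$ members of $S_e$. Choose $h_1,\dots,h_k\in E$ uniformly and independently. For every other $f\in S_e$, the probability that no $h_i$ lies in $S_e$ and meets $f$ is at most $(1-c)^k$, which is at most $\eta$ for large $k$. So the expected number of exceptional pairs is at most $2\eta m^2$.
\end{proof}

We turn to regularity. Say that a function $\phi\colon\vec E\times V\to[-1,1]$ has \emph{order} $K$ if there are an \emph{edge label} $T\colon\vec E\to[K]$, a \emph{pair label} $\zeta\colon V^2\to[K]$ and a function $\Psi\colon[K]^3\to[-1,1]$ such that
\begin{equation}\label{eq:order}
\phi\big((u,v),x\big)=\Psi\big(T(u,v),\zeta(u,x),\zeta(v,x)\big).
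\end{equation}
The following lemma is an instance of the energy increment method with a growth function (see \cite{Ta}).

\begin{lem}\label{energy}
For every $\eta>0$ and every increasing $F\colon\mathbb N\to\mathbb N$ there exists $K_0$ such that the following holds. For every graph $G$ and every $\alpha\colon\vec E\times V\to[-1,1]$ there is a function $\ba$ of some order $K\le K_0$ such that
\begin{equation}\label{eq:uniform}
\big|\E_{e,x}\,(\alpha-\ba)(e,x)\,\phi(e,x)\big|\le\eta\quad\text{for every $\phi$ of order $F(K)$.}
\end{equation}
\end{lem}

\begin{proof}
Start with constant labels. Given labels $T,\zeta$ with $K$ values, let $\ba$ be the conditional expectation of $\alpha$ given $(T(u,v),\zeta(u,x),\zeta(v,x))$, under the uniform measure on $\vec E\times V$. If some $\phi$ violates \eqref{eq:uniform}, adjoin its labels to $T$ and $\zeta$. The new labels take at most $KF(K)$ values, and the new conditional expectation $\ba'$ satisfies
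\[\|\ba'\|_{L_2}^2-\|\ba\|_{L_2}^2=\|\ba'-\ba\|_{L_2}^2\ge\big(\E(\ba'-\ba)\phi\big)^2=\big(\E(\alpha-\ba)\phi\big)^2>\eta^2.\]
This can happen at most $\eta^{-2}$ times.
\end{proof}

Edge labels can be transferred from $G$ to the complete graph. This is a dense model statement in the sense of Green and Tao \cite{GT}.

\begin{lem}\label{model}
For every $K$ and $0<\theta<1$ there exists $\delta>0$ such that the following holds. Let $G$ be $\delta$-quasirandom, let $T\colon\vec E\to[K]$, and set $\nu_j=\nu\boldsymbol 1_{\{T=j\}}$. Then there are $w_1,\dots,w_K\colon V^2\to[0,1]$ with $\sum_jw_j=1$ and $\|\nu_j-w_j\|_\square\le\theta$ for all $j$.
\end{lem}

\begin{proof}
Let $M,\eta$ be given by Proposition \ref{weakreg} for $\ee=\theta/4$ and $C=8/\theta$. If $\delta\le\eta^2$, then $\nu$ has average at most $2$ on every rectangle with sides of size at least $\eta n$. Hence $\boldsymbol 1_{\{T=j\}}$ is $(C,\eta)$-bounded whenever $\E\nu_j\ge\theta/4$. For such $j$ we obtain a partition $\mathcal P_j$ into at most $M$ rectangles with
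\[\|\nu_j-\E(\nu_j\,|\,\mathcal P_j)\|_\square\le\theta/4.\]
For the other $j$ the trivial partition satisfies this inequality.

The sides of all these rectangles generate a partition $\mathcal R$ of $V$ into $r\le4^{KM}$ parts. Set $g_j=\E(\nu_j\,|\,\mathcal R\times\mathcal R)$. Averaging over the cells of $\mathcal R\times\mathcal R$ fixes $\E(\nu_j\,|\,\mathcal P_j)$ and does not increase the cut norm. Therefore $\|\nu_j-g_j\|_\square\le\theta/2$.

The function $g=\sum_jg_j$ equals $\E(\nu\,|\,\mathcal R\times\mathcal R)$, so $\E|g-1|\le r^2\delta\le\theta/2$ for small $\delta$. Let $w_j=g_j/g$ where $g>0$, and $w_j=1/K$ elsewhere. Then $|w_j-g_j|\le|g-1|$ pointwise, and the lemma follows.
\end{proof}

The last lemma compares a conjunction with a parity. (A comparison of the same kind, obtained by linear programming, appears in the work of Nakajima and \v{Z}ivn\'y \cite{NZ}.) For $a,b\in[-1,1]$ set
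\[\lambda(a,b)\coloneqq\operatorname{sgn}(ab)\,\min\{1,2|a|,2|b|\}.\]
It will be essential that $\lambda$ is odd in each variable.

\begin{lem}\label{pointwise}
There are functions $c_1,c_2\colon[-1,1]^2\to[-1,1]$ such that for all $a,b\in[-1,1]$ and $A,B\in\{\pm1\}$ we have
\[\boldsymbol 1_{\{A=B=1\}}\le\frac{1+ab}2+c_1(a,b)(A-a)+c_2(a,b)(B-b)+\frac{\lambda(a,b)}4(A-a)(B-b).\]
\end{lem}

\begin{proof}
By symmetry we may assume that $a\le b$. Write $X=A-a$, $Y=B-b$ and $\lambda=\lambda(a,b)$. Then
\begin{equation}\label{eq:expand}
4\cdot\boldsymbol 1_{\{A=B=1\}}=(1+a)(1+b)+(1+b)X+(1+a)Y+XY.
\end{equation}
Expanding $(1+A)(1-B)\ge0$, we get
\begin{equation}\label{eq:XY}
XY\le(1+a)(1-b)+(1-b)X-(1+a)Y.
\end{equation}
We also have $\lambda(1+a)\ge2a$. Indeed, if $a\ge0$ then $\lambda=\min\{1,2a\}$, and if $a<0$ then $\lambda\ge2a$. Equivalently, $(1-\lambda)(1+a)\le1-a$.

In \eqref{eq:expand} write $XY=\lambda XY+(1-\lambda)XY$, and bound the second summand by \eqref{eq:XY}. The constant term is then at most
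\[(1+a)(1+b)+(1-a)(1-b)=2(1+ab).\]
So the lemma holds with $4c_1=1+b+(1-\lambda)(1-b)$ and $4c_2=\lambda(1+a)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We will bound the probability that two random edges are disjoint. Lemmas \ref{parity}, \ref{hubs} and \ref{pointwise} bound it by a main term and three error terms. The error terms are small by Lemma \ref{energy}. The main term is moved to the complete graph by Lemma \ref{model}, and there it is estimated by Proposition \ref{hill}.

\begin{proof}[Proof of Theorem \ref{main}]
For the upper bound, follow Moon \cite{Mo}: place the vertices independently and uniformly on a sphere and draw the edges as shortest arcs. Two independent edges cross with probability $1/8$, and adjacent edges almost surely do not cross. Hence $\crn(G)\le m^2/16$.

For the lower bound, assume that $\ee<1$ and set $\eta=\ee/4$. Let $k$ be given by Lemma~\ref{hubs}, let $K_0$ be given by Lemma \ref{energy} for $F(K)=4^{k+2}K^5$, and set
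\[\theta=\frac{\eta}{80K_0^9}.\]
We take $\delta$ sufficiently small in terms of these parameters. In particular, Lemma~\ref{hubs} applies, and Lemma \ref{model} applies for $\theta$ and all $K\le K_0$.

Fix a drawing of a $\delta$-quasirandom graph $G$ as in Section 3, and let $h_1,\dots,h_k$ be given by Lemma \ref{hubs}. Apply Lemma \ref{energy} to the function $\alpha(e,x)$ of the drawing. We obtain a function $\ba$ of order $K\le K_0$, with $T,\zeta,\Psi$ as in \eqref{eq:order}. Set $\beta=\alpha-\ba$, abbreviate $\sigma(u,v,x,y)$ to $\sigma$, and let $\pi$ be the probability that two uniformly random edges are disjoint.
\medskip

\noindent\textsc{Step 1:} \textit{two parity equations.} Fix an endpoint $o_i$ of each $h_i$. Whenever $f=(x,y)\in\vec E$ meets $h_i$, fix a path $\gamma_{i,f}\subseteq f\cup h_i$ from $x$ to $o_i$. For $e,f\in\vec E$ we define signs $L=L(e,f)$ and $R=R(e,f)$ as follows. If some $h_i$ meets $f$ and is disjoint from $e$, take the least such $i$ and set
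\[L=\sigma(u,v,x,o_i)\,\alpha(e,o_i)\,\alpha(\gamma_{i,f},u)\,\alpha(\gamma_{i,f},v).\]
Otherwise set $L=1$. In both cases set $R=L\,\sigma\,\alpha(f,u)\,\alpha(f,v)$.

Suppose that $e$ and $f$ are disjoint and that such an $i$ exists. Lemma \ref{parity} applied to $e$ and $\gamma_{i,f}$ gives $L\alpha(e,x)=1$. Applied to $e$ and $f$, it gives $LR\,\alpha(e,x)\alpha(e,y)=1$. Thus, by Lemma \ref{hubs},
\[\pi\le\mathbb P\big(L\alpha(e,x)=R\alpha(e,y)=1\big)+2\eta.\]
Apply Lemma \ref{pointwise} with $A=L\alpha(e,x)$, $B=R\alpha(e,y)$, $a=L\ba(e,x)$ and $b=R\ba(e,y)$. Since $\lambda$ is odd in each variable, the signs $L$ and $R$ cancel in the last term. We obtain
\begin{equation}\label{eq:pi}
\pi\le\frac{1+\Sigma}2+J_1+J_2+J_3+2\eta,
\end{equation}
where
\begin{align*}
\Sigma&=\E_{e,f}\,\sigma\,\ba(e,x)\,\ba(e,y)\,\alpha(f,u)\,\alpha(f,v),\\
J_1&=\E_{e,f}\,\beta(e,x)\,L\,c_1(a,b),\qquad J_2=\E_{e,f}\,\beta(e,y)\,R\,c_2(a,b),\\
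J_3&=\tfrac14\,\E_{e,f}\,\lambda\big(\ba(e,x),\ba(e,y)\big)\,\beta(e,x)\,\beta(e,y).
\end{align*}

\noindent\textsc{Step 2:} \textit{the linear error terms.} For every non-isolated vertex $x$ choose a uniformly random neighbor $y(x)$, and set $f(x)=(x,y(x))$. Let $\phi(e,x)$ be the value of $Lc_1(a,b)$ at $(e,f(x))$, and let $\phi(e,x)=0$ if $x$ is isolated. Then $J_1$ is the expectation, over these choices, of
\[\E_{e,x}\,\nu_*(x)\,\beta(e,x)\,\phi(e,x).\]
By Fact \ref{fact}, removing the factor $\nu_*(x)$ changes this quantity by at most $4\delta$.

Fix the choices. We claim that $\phi$ has order $F(K)$. As the edge label of $e$ take $T(e)$ together with the following $2k$ bits: for each $i$, whether $e$ meets $h_i$, and the sign $s(u,o_i)s(v,o_i)\alpha(e,o_i)$. As the pair label of $(u,x)$ take $\zeta(u,x)$ and $\zeta(u,y(x))$ together with the following $2k+4$ bits:
\begin{itemize}
\item[(a)] whether $x$ is isolated and, for each $i$, whether $f(x)$ meets $h_i$;
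\item[(b)] the signs $s(u,x)$, $s(u,y(x))$, $\alpha(f(x),u)$ and $\alpha(\gamma_{i,f(x)},u)$ for $i\in[k]$.
\end{itemize}
Undefined entries are set to $1$. The label of $e$ and the labels of $(u,x)$ and $(v,x)$ determine $L$, $R$, $\ba(e,x)$ and $\ba(e,y(x))$, which proves the claim.

By \eqref{eq:uniform} we get $|J_1|\le\eta+4\delta$. Choosing a random neighbor $x(y)$ of each $y$ instead, we get $|J_2|\le\eta+4\delta$ in the same way.
\medskip

\noindent\textsc{Step 3:} \textit{the quadratic error term.} Fix $e$. The integrand of $J_3$, including the factor $1/4$, is bounded by $1$. It depends on $x$ only through $(\zeta(u,x),\zeta(v,x),\alpha(e,x))$, and similarly on $y$. By \eqref{eq:labels} we may therefore replace $\E_f$ by $\E_{x,y}$, with an error of at most $4K^4\delta$.

Now fix $y$. The coefficient of $\beta(e,x)$ is a function of $(e,x)$ of order $2K^3$, with edge label $(T(e),\zeta(u,y),\zeta(v,y),\alpha(e,y))$ and pair label $\zeta$. By \eqref{eq:uniform} we get $|J_3|\le\eta+4K^4\delta$.
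\medskip

\noindent\textsc{Step 4:} \textit{the main term.} Let $\nu_j,w_j$ be given by Lemma \ref{model} for $T$. For all $u,v,x\in V$ set
\[a_j(u,v,x)=\Psi\big(j,\zeta(u,x),\zeta(v,x)\big),\]
so that $\ba(e,x)=a_{T(e)}(u,v,x)$. We claim that $|\Sigma-\Sigma'|\le3\eta$, where
\[\Sigma'=\E_{u,v,x,y}\sum_{j,l}w_j(u,v)\,w_l(x,y)\,\sigma\,a_j(u,v,x)\,a_j(u,v,y)\,a_l(x,y,u)\,a_l(x,y,v).\]
We start from the identity
\[\Sigma=\E_f\,\E_{u,v}\sum_j\nu_j(u,v)\,\sigma\,a_j(u,v,x)\,a_j(u,v,y)\,\alpha(f,u)\,\alpha(f,v)\]
and make four replacements.

First we replace $\nu_j(u,v)$ by $w_j(u,v)$. For fixed $f$ and $j$, its coefficient depends on $u$ only through
\[\big(\zeta(u,x),\zeta(u,y),s(u,x),s(u,y),\alpha(f,u)\big),\]
and similarly on $v$. By \eqref{eq:labels} the total error is at most $K(8K^2)^2\theta$.

Second we replace $\alpha(f,u)$ by $\ba(f,u)$. Since $\sum_jw_j=1$, the sum over $j$ is the expectation over a random map $j\colon V^2\to[K]$, where $j(u,v)$ is chosen with probabilities $w_1(u,v),\dots,w_K(u,v)$. Fix this map and fix $v$. The coefficient of $\alpha(f,u)$ is then a function of $(f,u)\in\vec E\times V$ of order $8K^2$. Indeed, we may take
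\[\big(\zeta(v,x),\zeta(v,y),s(v,x),s(v,y),\alpha(f,v)\big)\]
as the edge label of $f$, and $(j(u,v),\zeta(u,x),s(u,x))$ as the pair label of $(x,u)$. By \eqref{eq:uniform} the error is at most $\eta$.

Third we replace $\alpha(f,v)$ by $\ba(f,v)$, by the same argument with $u$ fixed. The edge label now has to record $\ba(f,u)$, which takes at most $K^3$ values. So the coefficient has order $4K^5\le F(K)$, and the error is again at most $\eta$.

At this point the integrand contains $\ba(f,u)\ba(f,v)$, and we may write the average over $f$ as $\E_{x,y}\sum_l\nu_l(x,y)$, with $a_l(x,y,u)a_l(x,y,v)$ in place of this product. The fourth replacement is that of $\nu_l$ by $w_l$. For fixed $u,v,j,l$, the coefficient of $\nu_l(x,y)$ depends on $x$ only through
\[\big(\zeta(u,x),\zeta(v,x),\zeta(x,u),\zeta(x,v),s(u,x),s(v,x)\big),\]
and similarly on $y$. By \eqref{eq:labels} the error is at most $K(4K^4)^2\theta$.

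We have arrived at $\Sigma'$, and the errors add up to at most $2\eta+80K^9\theta\le3\eta$.
\medskip

\noindent\textsc{Step 5:} \textit{the complete graph.} Define a random function $\xi\colon\binom V2\times V\to\{\pm1\}$ as follows, independently for different $2$-sets. Order the $2$-set as $(u,v)$ uniformly at random, choose $j$ with probability $w_j(u,v)$, and then choose independent signs $\xi(\{u,v\},x)$, for $x\in V$, with means $a_j(u,v,x)$.

Sum the right-hand side of \eqref{eq:I} over all quadruples of distinct vertices. Since $\sigma$ is symmetric in $u,v$ and in $x,y$, the expectation of this sum is exactly the contribution of these quadruples to $n^4\Sigma'$. Each odd pair accounts for eight quadruples with value $-1$, and each quadruple with a repeated vertex contributes at most $1$ to $n^4\Sigma'$. Thus, by Proposition \ref{hill},
\[\Sigma'\le1-\frac{16}{n^4}\binom{\lfloor(n-1)/2\rfloor}2^2=\frac34+O(1/n).\]

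Substitute these estimates in \eqref{eq:pi}, and recall that $1/n\le\sqrt\delta$. For small $\delta$ we obtain
\[\pi\le\frac78+\frac{13}2\,\eta+O\big(K_0^4\delta+\sqrt\delta\big)\le\frac78+7\eta.\]
By Fact \ref{fact}, two random edges are therefore independent and meet with probability at least $1/8-8\eta$. So there are at least $(1/16-\ee)m^2$ such unordered pairs, as required.
\end{proof}

Note that Step 1 uses the actual disjointness of $e$ from $f\cup h_i$, and an even number of crossings would not suffice there. Thus we make no claim about the odd crossing number of sparse graphs.

\section{Applications}

\subsection{Binomial random graphs}

The next theorem answers the question of Spencer and T\'oth for the pair-crossing number. Taking $p=1$ shows that $1/16$ is the limit for complete graphs.

\begin{thm}\label{random}
Let $p=p(n)\in(0,1]$. Then $\kappa(n,p)\to1/16$ if and only if $np\to\infty$. In that case, with probability tending to $1$,
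\[\pcr\big(G(n,p)\big)=(1+o(1))\,\frac{p^2n^4}{64}=(1+o(1))\,\crn\big(G(n,p)\big).\]
\end{thm}

\begin{proof}
Suppose that $np\to\infty$, and fix $0<\delta<1$. For $S,T\subseteq V$, the number $|\vec E\cap(S\times T)|$ is a sum of independent variables bounded by $2$. Its variance is at most $2pn^2$, and its mean is within $pn$ of $p|S||T|$. By Bernstein's inequality it deviates from its mean by more than $\delta pn^2/8$ with probability $\exp(-\Omega(\delta^2pn^2))=o(4^{-n})$.

Hence, for every fixed $\delta$, with probability tending to $1$ the graph is $\delta$-quasirandom and has $(1+o(1))p\binom n2$ edges. Theorem \ref{main} now gives the displayed formula, as well as $\liminf\kappa(n,p)\ge1/16$. On the other hand, Moon's construction gives $\kappa(n,p)\le1/16$.

Conversely, edges that form components by themselves can be drawn without crossings, so we may apply Moon's construction to the other edges only. Given two disjoint $2$-sets $e$ and $f$, the probability that both are edges and that $e$ is not a component is $p^2(1-(1-p)^{2n-4})$. Therefore
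\[\kappa(n,p)\le\frac{1-(1-p)^{2n-4}}{16}.\]
This is bounded away from $1/16$ along any subsequence on which $np$ is bounded.
\end{proof}

\subsection{Expanders and random regular graphs}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest one, have absolute value at most $\lambda$. By the expander mixing lemma, such a graph satisfies $\|\nu-1\|_\square\le\lambda/d$. Moreover, Friedman \cite{Fr} proved that for fixed $d\ge3$ a uniformly random $d$-regular graph is an $(n,d,2\sqrt d)$-graph with probability tending to $1$. Theorem \ref{main} therefore has the following consequence.

\begin{thm}
For every $\ee>0$ there exists $\delta>0$ such that every $(n,d,\lambda)$-graph $G$ with $\lambda\le\delta d$ satisfies
\[(1-\ee)\,\frac{d^2n^2}{64}\le\pcr(G)\le\crn(G)\le\frac{d^2n^2}{64}.\]
In particular, for every sufficiently large fixed $d$, these inequalities hold for a random $d$-regular graph with probability tending to $1$.
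\end{thm}

\end{document}
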